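# A short proof that Poincaré coefficients generate the field of single-valued periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca proved that the Fourier coefficients of the Poincaré series of given weight on $\Gamma_0(N)$ generate the same field as the single-valued periods of the corresponding cuspidal motive. We give a short proof for every level and every even weight, including weight 2. It consists of averaging one elementary integral and observing that one linear map is injective.

## 1. Introduction

Fix $N\ge1$ and an even integer $k\ge0$. Let $\Gamma=\Gamma_0(N)$, and let $\Gamma_\infty$ be the stabiliser of $\infty$. Write $\tau=x+iy\in\mathbb H$, $e(z)=e^{2\pi iz}$ and $q=e(\tau)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $j=c\tau+d$. All sums $\sum_\gamma$ run over $\Gamma_\infty\backslash\Gamma$.

The Poincaré series of weight $k+2$ and index $m\in\mathbb Z\setminus\{0\}$ is
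$$
P_m(\tau)=\sum_\gamma \frac{e(m\gamma\tau)}{j^{k+2}}\qquad(k>0).
$$
For $k=0$ it is defined by Hecke's limit
$$
P_m=\lim_{s\to0^+}P_{m,s},\qquad P_{m,s}(\tau)=\sum_\gamma\frac{e(m\gamma\tau)}{j^2|j|^{2s}}.
$$
We write $a_n(f)$ for the coefficient of $q^n$ in $f$.

Let $H=H^1_{\rm dR}(\mathcal Y_0(N),\mathcal V_k)$ be the algebraic de Rham cohomology of the modular curve over $\mathbb Q$, with coefficients in the $k$th symmetric power of the de Rham bundle of the universal elliptic curve. Let $H^{\rm cusp}\subset H$ be its cuspidal part. The space $H^{\rm cusp}\otimes\mathbb R$ carries the single-valued involution $\mathrm{sv}$, recalled in §2.

**Theorem** (Fonseca [Fo, Theorem 1.2]). *Let $(s_{ij})$ be the matrix of $\mathrm{sv}$ in a $\mathbb Q$-basis of $H^{\rm cusp}$. Then*
$$
\mathbb Q(s_{ij}\,;\ \text{all } i,j)=\mathbb Q\bigl(a_n(P_m)\,;\ n\ge1,\ m\neq0\bigr).
$$

### Previous work

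Brown [Br] obtained a formula of this kind in level 1 and weight 12. Acres and Broadhurst [AB] found others numerically. The only proof of the general theorem that I know is Fonseca's, which has two parts.

The analytic part is the identity $\mathrm{sv}[P_m]=-[P_{-m}]$. Fonseca first describes $\mathrm{sv}$ through the operators $\xi_{-k}$ and $D^{k+1}$ on harmonic Maass forms. He then invokes the Maass–Poincaré series of Bringmann and Ono [BO]. For $k>0$, an equivalent statement about period polynomials goes back to Knopp's theory of supplementary series [Kn], [HK, §2].

The algebraic part deduces the equality of fields. It uses the presentation of $H$ as the cokernel of the Bol operator $D^{k+1}$, refined to allow poles only at $\infty$. It also uses a rationality lemma in weight $-k$, the polarisation of the motive, its comparison with the Petersson product, and the resulting relations among the blocks of $(s_{ij})$.

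### What is new

The theorem and the identity are known. The contribution here is a simpler proof of both parts.

1. We prove the identity from the definition of $P_m$, by averaging
$$\int_{\bar\tau}^{\tau}e(mz)(X-zY)^k\,\mathrm dz.$$
Weight 2 needs one further application of the product rule. No harmonic Maass forms or special functions occur.

2. We observe that the *pair* $(P_m,P_{-m})$ is the unique solution of a linear system defined over $\mathbb Q(s_{ij})$. This removes all the algebraic tools listed above.

Besides the definitions, we use three textbook facts, all of which are also used in [Fo].

The integral in (1) has antecedents. For $m<0$, setting $(X,Y)=(\tau,1)$ gives, up to a constant, the incomplete gamma seed of the Maass–Poincaré series (see [Ni], [BO]). Polynomial-valued invariant primitives are used in [Br] and [BF]. Keeping $X$ and $Y$ as variables reduces the differential identities we need to the fundamental theorem of calculus.

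## 2. Definitions and classical facts

**Cohomology.** Let $V$ be the space of complex homogeneous polynomials of degree $k$ in $X,Y$. Complex conjugation acts on their coefficients. For a $V$-valued function or differential form $\alpha$ on $\mathbb H$, define $\alpha|\gamma$ by the substitution
$$
(\tau,X,Y)\longmapsto(\gamma\tau,\ aX+bY,\ cX+dY).
$$
Then
$$
(X-\tau Y)|\gamma=\frac{X-\tau Y}{j},\qquad \mathrm d\tau|\gamma=\frac{\mathrm d\tau}{j^2},\qquad y|\gamma=\frac{y}{|j|^2}.\tag{1}
$$
A closed $\Gamma$-invariant 1-form $\alpha$ has a class $\{\alpha\}\in H^1(\Gamma,V)$, represented by the cocycle $\gamma\mapsto\int_{\gamma^{-1}i}^{i}\alpha$. If $\Phi$ is a $\Gamma$-invariant $C^1$ function, then $\{\mathrm d\Phi\}=0$, because its cocycle is the coboundary $\Phi(i)-\Phi(i)|\gamma$.

A weakly holomorphic modular form $f$ of weight $k+2$ is, by the Kodaira–Spencer isomorphism, an algebraic 1-form with values in $\mathcal V_k$ [Ka, Appendix 1]. It therefore has a class $[f]\in H_{\mathbb C}$. Here and below $H_K=H\otimes_{\mathbb Q} K$, and likewise for $H^{\rm cusp}$. The comparison isomorphism $\mathrm{comp}:H_{\mathbb C}\to H^1(\Gamma,V)$ is given by integration:
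$$
\mathrm{comp}[f]=(2\pi i)^{k+1}\{\omega_f\},\qquad \omega_f=f(\tau)(X-\tau Y)^k\,\mathrm d\tau .\tag{2}
$$
It identifies $H^{\rm cusp}_{\mathbb C}$ with parabolic cohomology.

If $\Pi$ is the matrix of this identification in rational bases, the single-valued period matrix is $(s_{ij})=\Pi^{-1}\overline\Pi$; see [BD] and [Fo, §1.2]. In other words,
$$
\mathrm{comp}(\mathrm{sv}\,v)=\overline{\mathrm{comp}(v)}\qquad(v\in H^{\rm cusp}_{\mathbb R}).\tag{3}
$$

**Modular forms.** For a field $K\subset\mathbb C$, let $\mathcal M_K$ be the space of weakly holomorphic forms of weight $k+2$ on $\Gamma$ that vanish at every cusp other than $\infty$ and have all $a_n$ in $K$. Define the principal part
$$
\mathrm{pp}:\mathcal M_K\to K[q^{-1}],\qquad \mathrm{pp}(f)=\sum_{n\le0}a_n(f)q^n .
$$
Its kernel $\mathcal S_K$ is the space of cusp forms with coefficients in $K$.

**(F1) The $q$-expansion principle** ([Ka, §1.6], [DR, VII.3]). *We have $\mathcal M_K=\mathcal M_{\mathbb Q}\otimes K$ and $\mathcal S_K=\mathcal S_{\mathbb Q}\otimes K$, and $[f]\in H_K$ for $f\in\mathcal M_K$.*

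Indeed, the cusp $\infty$ and the divisor of the other cusps are defined over $\mathbb Q$. So $\mathcal M_{\mathbb C}$ is the space of complex sections of a line bundle defined over $\mathbb Q$ on $\mathcal X_0(N)\setminus\{\infty\}$. The principle says that a section is defined over $K$ exactly when its $q$-expansion is.

**(F2) The Eichler–Shimura isomorphism** ([Sh, Chapter 8]). *The map $(f,g)\mapsto\overline{\{\omega_f\}}+\{\omega_g\}$ is a bijection from $\mathcal S_{\mathbb C}\oplus\mathcal S_{\mathbb C}$ onto parabolic cohomology.*

By (2) and (3), the map
$$
\mathcal S_{\mathbb R}\oplus\mathcal S_{\mathbb R}\longrightarrow H^{\rm cusp}_{\mathbb R},\qquad(f,g)\longmapsto \mathrm{sv}[f]+[g]\tag{4}
$$
is therefore injective. Comparing dimensions, it is bijective.

**(F3) Petersson's results on Poincaré series** ([Ra, Chapter 5], with §5.7 for weight 2; also [CS, Chapter 8]). *For $m\ge1$,*
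$$
P_m\in\mathcal S_{\mathbb R},\qquad P_{-m}\in\mathcal M_{\mathbb R},\qquad \mathrm{pp}(P_{-m})=q^{-m}.
$$
*The $P_m$ with $m\geq 1$ span $\mathcal S_{\mathbb R}$. For $k=0$, Hecke's limit is uniform on compact subsets of $\mathbb H$.*

The last assertion comes from the classical proof that Hecke's limit exists. That proof is recalled in the appendix.

## 3. Opposite indices have conjugate periods

**Lemma.** *For every $m\ge1$ we have $\mathrm{sv}[P_m]=-[P_{-m}]$.*

*Proof.* The number $(2\pi i)^{k+1}$ is purely imaginary. By (2) and (3), it suffices to show that the closed invariant form
$$
\Omega=\omega_{P_m}-\overline{\omega_{P_{-m}}}
$$
has class zero. Put
$$
\phi(\tau)=\int_{\bar\tau}^{\tau}e(mz)(X-zY)^k\,\mathrm dz .
$$
The integrand is entire, so the path does not matter. The substitution $z\mapsto z+1$ and the parity of $k$ show that $\phi$ is $\Gamma_\infty$-invariant. Since $e(m\bar\tau)=\overline{e(-m\tau)}$, the fundamental theorem of calculus gives
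$$
\mathrm d\phi=\omega_{q^m}-\overline{\omega_{q^{-m}}}.\tag{5}
$$

We average (5) over $\Gamma_\infty\backslash\Gamma$. All estimates below are uniform in $\gamma$ and for $\tau$ in a compact set. On such a set $|j|\ge\min(1,y)$ is bounded below, so all the points $\gamma\tau$ lie in a strip of bounded height. Also $\sum_\gamma|j|^{-\sigma}$ converges uniformly for each $\sigma>2$.

*Case $k>0$.* We have
$$
\phi|\gamma=\int_{\overline{\gamma\tau}}^{\gamma\tau}e(mz)\bigl(aX+bY-z(cX+dY)\bigr)^k\,\mathrm dz .
$$
Integrate along the vertical segment. It has length $2y/|j|^2$, and $e(mz)$ is bounded on it. The linear form in parentheses is a convex combination of its values at the two endpoints. By (1), these values are $(X-\tau Y)/j$ and its conjugate. Hence
$$\phi|\gamma=O(|j|^{-k-2}).$$
By (1) and (5), its differential satisfies the same bound. So $\Phi=\sum_\gamma\phi|\gamma$ is a $\Gamma$-invariant $C^1$ function and may be differentiated termwise. This gives $\mathrm d\Phi=\Omega$, and so $\{\Omega\}=0$.

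*Case $k=0$.* Here $\phi=y\psi$, where
$$
\psi(x+iy)=i\int_{-1}^{1}e\bigl(m(x+ity)\bigr)\,\mathrm dt .
$$
The function $\psi$ is smooth on all of $\mathbb C$ and 1-periodic in $x$. Thus $\psi$ and its first derivatives are bounded on the strip containing the points $\gamma\tau$. For $0<s\le1$, the product rule gives
$$
(1+s)\,y^s\,\mathrm d\phi=\mathrm d\bigl(y^{1+s}\psi\bigr)+s\,y^{1+s}\,\mathrm d\psi.\tag{6}
$$

By (1), the function $(y^{1+s}\psi)|\gamma$ and its differential are $O(|j|^{-2-2s})$. So $\Phi_s=\sum_\gamma(y^{1+s}\psi)|\gamma$ is a $\Gamma$-invariant $C^1$ function and may be differentiated termwise. Again by (1), the form $(y^{1+s}\mathrm d\psi)|\gamma$ is $O(|j|^{-4})$, *uniformly in $s$*. Averaging (6) and using (5) therefore gives
$$
(1+s)\,y^s\Bigl(P_{m,s}\,\mathrm d\tau-\overline{P_{-m,s}\,\mathrm d\tau}\Bigr)=\mathrm d\Phi_s+O(s).
$$
For $\delta\in\Gamma$, integrate this along a fixed path from $\delta^{-1}i$ to $i$. The term $\mathrm d\Phi_s$ contributes zero, by invariance. As $s\to0^+$, the left side tends to $\Omega$ uniformly on the path, by (F3). Hence $\int_{\delta^{-1}i}^{i}\Omega=0$ for every $\delta$, and so $\{\Omega\}=0$. ∎

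## 4. Proof of the theorem

Both fields in the theorem lie in $\mathbb R$. A field $K\subset\mathbb R$ contains the first exactly when

**(a)** $\mathrm{sv}(H^{\rm cusp}_K)\subset H^{\rm cusp}_K$.

The principal parts of the $P_m$ are rational, so $K$ contains the second exactly when

**(b)** $P_m\in\mathcal M_K$ for every $m\ne0$.

We show that these conditions are equivalent.

**(a) implies (b).** Consider the linear map
$$
L:\mathcal S_{\mathbb R}\oplus\mathcal M_{\mathbb R}\longrightarrow H_{\mathbb R}\oplus\mathbb R[q^{-1}],\qquad
L(f,g)=\bigl(\mathrm{sv}[f]+[g],\ \mathrm{pp}(g)\bigr).
$$
It is injective. Indeed, if $L(f,g)=0$, then $g$ is a cusp form, and the injectivity of (4) gives $f=g=0$.

By (a) and (F1), $L$ is the scalar extension of a $K$-linear map
$$\mathcal S_K\oplus\mathcal M_K\longrightarrow H_K\oplus K[q^{-1}].$$
This map is injective, so it has a $K$-linear left inverse. Extending scalars gives a left inverse of $L$ defined over $K$.

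For $m\ge1$, the Lemma and (F3) say that
$$
L(P_m,P_{-m})=(0,\ q^{-m}).
$$
The right side is defined over $K$. Applying the left inverse, we get $P_m\in\mathcal S_K$ and $P_{-m}\in\mathcal M_K$.

**(b) implies (a).** By (F3) and the surjectivity of (4), the classes $[P_m]$ and $\mathrm{sv}[P_m]=-[P_{-m}]$, for $m\ge1$, span $H^{\rm cusp}_{\mathbb R}$. By (b) and (F1), they lie in $H^{\rm cusp}_{\mathbb R}\cap H_K=H^{\rm cusp}_K$. They therefore span $H^{\rm cusp}_K$ over $K$. The involution $\mathrm{sv}$ permutes these classes, so it preserves $H^{\rm cusp}_K$. ∎

The proof includes the case $H^{\rm cusp}=0$. There (a) holds for $K=\mathbb Q$, so all the coefficients $a_n(P_m)$ are rational.

## Appendix. Hecke's limit is locally uniform

This classical argument is what makes the definition of $P_m$ in weight 2 legitimate. We recall it only to make the mode of convergence in (F3) explicit. Fix $m\ne0$, let $\tau$ range over a compact set, and let $0<s\le1$.

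The term $c=0$ of $P_{m,s}$ is $q^m$. For $c>0$ we have $\gamma\tau=a/c-1/(cj)$, so
$$e(m\gamma\tau)=e(ma/c)+O(|j|^{-1}).$$
The errors contribute a series dominated by a multiple of $\sum_\gamma|j|^{-3}$. By Poisson summation in $d$ on each residue class modulo $c$, the main terms contribute
$$
\sum_{c>0,\ N\mid c}\ \sum_{n\in\mathbb Z}\frac{\mathrm{Kl}(m,n;c)}{c^{2+2s}}\int_{\mathbb R}\frac{e(-nt)\,\mathrm dt}{(\tau+t)^2|\tau+t|^{2s}},
$$
where $\mathrm{Kl}$ is the Kloosterman sum. Two integrations by parts show that the integral is $O((1+n^2)^{-1})$, uniformly in $\tau$ and $s$. Weil's bound [IK, Corollary 11.12] gives $\mathrm{Kl}(m,n;c)=O_m(c^{3/4})$, uniformly in $n$.

Thus both series converge uniformly up to and including $s=0$, and their terms are continuous in $(\tau,s)$. So $P_{m,s}(\tau)$ extends continuously to $\mathbb H\times[0,1]$, and the limit is locally uniform.
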